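\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}

\title{Transcendence Modulo Primes of Non-Holomorphic\\ Generating Series of Hurwitz Class Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

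\begin{document}
\maketitle

\noindent\textbf{Abstract:}
Beckwith, Raum, and Richter showed that the generating series of the Hurwitz class numbers $H(an+b)$ is nonzero modulo a prime $\ell>3$ if $-b$ is a square modulo $a$ and $\ell\nmid a$. We prove, for odd $\ell\nmid\gcd(a,b)$, that its reduction is transcendental over the field generated by $q$ and all modular forms modulo $\ell$. More generally, it satisfies no linear Mahler equation over that field, in any base. Both conditions on $a$ and $b$ are necessary. For the prime $2$, we determine all Ramanujan-type congruences modulo all of its powers.

\smallskip\noindent
\textbf{Keywords:} Hurwitz class numbers, Ramanujan-type congruences, Mahler equations, holomorphic projection.

\noindent\textbf{MSC Primary:} 11E41. \textbf{MSC Secondary:} 11F33, 11F37, 11B85.

\bigskip

The Hurwitz class numbers $H(n)$ are the Fourier coefficients of a mock modular form of weight $\frac32$, by a theorem of Zagier~\cite{Zagier}. When they are restricted to an arithmetic progression, the resulting series
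\[
 \cH_{a,b}(q):=\sum_{n\equiv b\ (\mathrm{mod}\ a)}H(n)q^n
\]
is a holomorphic modular form unless $-b$ is a square modulo $a$. In the latter case its modular completion is non-holomorphic. Ramanujan-type congruences $\cH_{a,b}\equiv0\pmod\ell$ occur in both cases, and $H(125n+25)\equiv0\pmod5$ is a non-holomorphic example.

Beckwith, Raum, and Richter~\cite{BRR20} proved that a non-holomorphic congruence modulo a prime $\ell>3$ forces $\ell\mid a$. They later added the condition $\ell\mid b$ in~\cite{BRR22}, and listed the maximal regular non-holomorphic congruences modulo odd primes in~\cite{BRR24}. For related restrictions on congruences of other mock modular forms, see Andersen~\cite{Andersen} and Wang~\cite{Wang}.

These results concern the equation $\cH_{a,b}=0$ modulo $\ell$. We ask whether $\cH_{a,b}$ can satisfy any algebraic equation modulo $\ell$, allowing modular forms as coefficients. This is a real possibility, because reduction can erase the failure of modularity. For instance, $E_2$ is congruent to a modular form modulo every prime, and so is $\cH_{\ell,0}$ modulo $\ell>3$.

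Fix an odd prime $\ell$ and put $k=\overline{\FF}_\ell$. Let $\cF$ be the field generated over $k$ by all rational powers of $q$ and by the reductions of all series $f(q^r)$. Here $r\in\QQ_{>0}$, and $f$ is a modular form of any integral or half-integral weight, for any $\Gamma_1(N)$, with coefficients in $\ZZ_{(\ell)}$. The level $N$ may be divisible by $\ell$. If $\ell=3$, we assume throughout that $a\ZZ+b$ contains no integer of the form $3s^2$, so that $\cH_{a,b}$ is $3$-integral.

\begin{maintheorem}\label{thm:A}
Let $\ell$ be an odd prime, $a\in\ZZ_{\ge1}$, and $b\in\ZZ$. Suppose that $-b$ is a square modulo~$a$.
\begin{enumerate}
\item[(i)] If $\ell\nmid\gcd(a,b)$, then for every integer $d\ge2$ the reductions modulo $\ell$ of
\[
 1,\quad \cH_{a,b}(q),\quad \cH_{a,b}(q^d),\quad \cH_{a,b}(q^{d^2}),\quad\dots
\]
are linearly independent over $\cF$. In particular, $\cH_{a,b}\bmod\ell$ is transcendental over $\cF$.
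\item[(ii)] If $\ell\mid\gcd(a,b)$, let $e\ge1$ be the least value of $\ord_\ell(s)$ with $s^2\equiv-b\pmod a$. There is a holomorphic modular form $F$ with $\cH_{a,b}\equiv F\pmod{\ell^e}$ such that the conclusions of \textup{(i)} hold for $\ell^{-e}(\cH_{a,b}-F)$.
\end{enumerate}
\end{maintheorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item[(1)] Every $\cH_{a,b}\bmod\ell$ is therefore either the reduction of a modular form or transcendental over $\cF$. It is transcendental exactly when $-b$ is a square modulo $a$ and $\ell\nmid\gcd(a,b)$. Since $0$ is algebraic, this contains the divisibility theorems of~\cite{BRR20,BRR22}, which we do not use.
\item[(2)] In terms of coefficients, (i) excludes every convolution congruence
\[
 g_r\cH_{a,b}^{\,r}+\dots+g_1\cH_{a,b}+g_0\equiv0\pmod\ell,\qquad g_r\not\equiv0\pmod\ell,
\]
where the $g_i$ are polynomials in $q$ and modular forms. It also shows that $H(an+b)\bmod\ell$ is not an automatic sequence in any base, since automatic sequences satisfy Mahler equations.
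\item[(3)] The strongest statement to hope for is algebraic independence over $\cF$ of any family of such series whose shadows, together with their Frobenius twists, are linearly independent modulo $\ell$. We do not prove this. Our method needs an equation whose solutions form a finite-dimensional space over $k$.
\end{enumerate}
\end{remarks}

Our proof of Theorem~\ref{thm:A} does not cover $\ell=2$. For this prime we instead settle the original question on Ramanujan-type congruences, holomorphic or not. The modulus $2$ itself is discussed in a remark in~\cite[Section~1]{BRR24}. If $n=Df^2$ with $-D$ a fundamental discriminant, the class number formula reads
\begin{equation}\label{eq:cnf}
 H(n)=H(D)\prod_p\epsilon_p(n),\qquad
 \epsilon_p(n):=1+\bigl(p-\leg{-D}{p}\bigr)\sum_{0\le i<\ord_p(f)}p^i .
\end{equation}
Call $a\ZZ+b$ \emph{pure} if $\ord_2(a)\ge\ord_2(b)+3$ and $\ord_p(a)>\ord_p(b)$ for all $p\mid a$. Every positive member of any progression lies in a pure subprogression, so it is enough to treat these.

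\begin{maintheorem}\label{thm:B}
Let $a\ZZ+b$ be pure, where $-b$ is a negative discriminant. Let $T$ be the set of primes $p\mid a$ that ramify in $\QQ(\sqrt{-b})$. Let $\rho$ be the rank over $\FF_2$ of the matrix of Hilbert symbols $\bigl((p',-b)_p\bigr)_{p,p'\in T}$, written additively. Then
\[
 \min_{an+b>0}\ord_2H(an+b)=\sum_{p\mid a}\ord_2\epsilon_p(b)+\min\bigl\{2|T|-\rho,\ \ord_2H(D_0)\bigr\}.
\]
Here $-D_0$ is the negative fundamental discriminant whose prime factors divide $a$ and for which $D_0/b\in\QQ_p^{\times2}$ for all $p\mid a$. There is at most one, and the last entry is omitted if there is none.
\end{maintheorem}

The proof of Theorem~\ref{thm:A} has two parts. The shadow of $\cH_{a,b}$ gives relations at auxiliary primes $p$. We first transfer them to the Hahn series solutions of a hypothetical Mahler equation, and this forces the equation to have constant coefficients. Playing two bases against each other is familiar from the work of Adamczewski--Bell~\cite{AB} and Sch\"afke--Singer~\cite{SS}. We then show that a suitable subseries does not lie in $\cF$. For this we take from~\cite{BRR20} the idea of multiplying by a theta series and projecting holomorphically. An analysis of poles and a rank computation replace the use of Serre's theorem there. Theorem~\ref{thm:B} is proved in the Appendix.

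\section{Preliminaries}

\subsection{Modular forms modulo $\ell$}

Let $\cP=\bigcup_m k((q^{1/m}))$. Three kinds of $k$-linear operators act on $\cP$.
\begin{itemize}
\item The \emph{rescaling} $V_r$, for $r\in\QQ_{>0}$, sends $q^n$ to $q^{rn}$.
\item The \emph{twist} by a character $\chi:\QQ\to k^\times$ sends $q^n$ to $\chi(n)q^n$.
\item The \emph{sieve} $S_X$, for a coset $X$ of a nonzero subgroup of $\QQ$, keeps the terms with exponent in~$X$.
\end{itemize}
The first two are field automorphisms. We write $S_{a,b}=S_{b+a\ZZ}$ and $U_r=V_r^{-1}S_{r,0}$, and use the same notation for Fourier series in characteristic zero.

Let $R_0$ and $R_{1/2}$ be the $k$-spans of the reductions of $f(q^r)$ with $f$ of integral and of half-integral weight, respectively. Put $\theta=\sum_{t\in\ZZ}q^{t^2}$ and
\[
 \cF_0:=\operatorname{Frac}(R_0),\qquad \cF_1:=\cF_0+\theta\cF_0 .
\]
Then $\theta\cF_0=R_{1/2}\cF_0$, the set $\cF_1$ is a field, and $\cF=\cF_1(q^r:r\in\QQ)$. For $4\mid N$, let $L_N\subset\cF_0$ be the field generated by the reductions of forms of integral weight for $\Gamma_1(N)$. We keep the names $j$ and $\Delta$ for the reductions of the usual series.

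\begin{lemma}\label{la:fields}\leavevmode
\begin{enumerate}
\item[(i)] Rescalings, twists, and sieves preserve each of $\cF_0$, $\theta\cF_0$, and $\cF$.
\item[(ii)] Each $L_N$ is finite over $k(j)$, and every element of $\cF_0\cap k((q))$ lies in some $L_N$.
\item[(iii)] The field $\cF_1$ is algebraic over $k(j)$, and $q$ is transcendental over $\cF_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $S_{a,b}$, $U_r$, and $V_r$ with integral parameters preserve modularity, at the cost of raising the level. On a given series, a twist acts as a finite linear combination of sieves. Hence all the operators preserve $R_0$, $R_{1/2}$, and $R:=(R_0+R_{1/2})[q^r:r\in\QQ]$.

It remains to sieve fractions. Let $X$ be a coset of the subgroup $X_0$, and let $B\ne0$ lie in $R_0$ or in $R$. The group $\QQ/X_0$ is torsion, so each homogeneous component of $B$ has a power with exponents in $X_0$. Thus $B$ is integral over the subring of elements with exponents in $X_0$, and it divides a nonzero element $BB'$ of that subring. Now $S_X(A/B)=S_X(AB')/(BB')$ proves (i). The case $X=\ZZ$ proves the second claim of (ii).

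Let $\iota$ be the index of $\Gamma_1(N)$ in $\mathrm{SL}_2(\ZZ)$. Consider the functions $f/\theta^{2\kappa}$, where $f$ is a form of integral weight $\kappa$ for $\Gamma_1(N)$ with coefficients in $\ZZ_{(\ell)}$. Any $\iota+1$ of them satisfy a linear relation over $\ZZ[j]$, which can be scaled to be nontrivial modulo $\ell$. Their reductions therefore span a finite extension of $k(j)$. The field $L_N$ is obtained from it by adjoining $\theta^2$. This element is algebraic, since some form of positive weight is congruent to $1$, namely $E_{\ell-1}$, or $E_4$ if $\ell=3$. This proves (ii).

Together with the modular equations relating $j(q)$ and $j(q^r)$, it shows that $\cF_1$ is algebraic over $k(j)$. Finally, $q$ is transcendental over $k(j)$ by a theorem of Voloch~\cite{Voloch}.
\end{proof}

\subsection{Generating series of Hurwitz class numbers}

Write $q=\exp(2\pi i\tau)$ and $y=\operatorname{Im}\tau$. By~\cite{Zagier}, the function
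\[
 E_{\frac32}=\sum_{n\ge0}H(n)q^n+\frac1{8\pi\sqrt y}
 +\frac1{4\sqrt\pi}\sum_{s\ge1}s\,\Gamma\bigl(-\tfrac12,4\pi s^2y\bigr)q^{-s^2}
\]
has weight $\frac32$ for $\Gamma_0(4)$ and moderate growth. We regard $1/(8\pi\sqrt y)$ as the term $s=0$. Any linear combination of sieves and integral rescalings of $E_{3/2}$ in which the non-holomorphic terms cancel is a holomorphic modular form for some $\Gamma_1(N)$. For $u\in\ZZ_{\ge1}$,
\begin{equation}\label{eq:shadow}
 \text{the non-holomorphic terms of $uV_{u^2}E_{3/2}$ are those of $E_{3/2}$ with $u\mid s$.}
\end{equation}

Let $M$ be the reduction of $\cH_{a,b}$, and let $p\equiv-1\pmod{4a\ell}$ be prime. Then $V_{p^2}$ commutes with $S_{a,b}$, and we obtain
\begin{equation}\label{eq:rel}
 S_{p,c}M\in R_{1/2}\quad\text{if }\leg{-c}{p}=-1,
 \qquad\qquad S_{p,0}M-pV_{p^2}M\in R_{1/2}.
\end{equation}
Formula~\eqref{eq:cnf} also gives the exact Hecke relation
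\begin{equation}\label{eq:hecke}
 U_{p^2}M+\sum_{c\bmod p}\leg{-c}{p}S_{p,c}M+pV_{p^2}M=(p+1)M .
\end{equation}

\subsection{Holomorphic projection}

We need one class number relation of the type used in~\cite{BRR20}.

\begin{lemma}\label{la:proj}
Let $4\mid a$, and put
\[
 \Lambda:=\sum_{\substack{n>0\\ n\equiv-1\ (\mathrm{mod}\ a)}}\lambda(n)q^n,\qquad
 \lambda(n):=\sum_{\substack{t>s>0,\ a\mid t\\ t^2-s^2=n}}(t-s).
\]
Then $\cH_{a,-1}\cdot V_{a^2}\theta+\Lambda$ is a quasi-modular form of weight $2$ for some $\Gamma_1(N)$.
\end{lemma}

\begin{proof}
The product $(S_{a,-1}E_{3/2})\cdot V_{a^2}\theta$ has weight $2$, and at each cusp it equals a constant plus $O(y^{-1/2})$. Its holomorphic projection is therefore quasi-modular of weight $2$; see~\cite[Theorem~5]{IRR} and~\cite[Section~1.4]{BRR20}. The projection fixes the holomorphic terms and removes the terms with negative exponent. For $t>s>0$, by~\cite[Lemma~2.2]{BRR20}, it sends
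\[
 \Gamma\bigl(-\tfrac12,4\pi s^2y\bigr)q^{t^2-s^2}\quad\text{to}\quad 2\sqrt\pi\,\frac{t-s}{s}\,q^{t^2-s^2}.
\]
Adding the contributions of $\pm t$ gives the lemma.
\end{proof}

\subsection{Mahler modules}

Fix $d\ge2$. Let $\Omega$ be the field of Hahn series $\sum_{n\in\mathbb R}c_nq^n$ over $k$, that is, of series with well-ordered support. Its valuation $\ord_q$ is the least exponent. It is spherically complete with value group $\mathbb R$. Hence every finite-dimensional normed space over $\Omega$ has an orthonormal basis~\cite[Section~2.4.4]{BGR}. Rescalings and sieves act on $\Omega$.

A \emph{Mahler module} is a finite-dimensional $\cF$-vector space $W$ with an additive bijection $V_d$ that satisfies $V_d(gx)=V_d(g)V_d(x)$ for $g\in\cF$. Let $\Sol(W)$ be the $k$-space of those $m\in\Hom_\cF(W,\Omega)$ that commute with some positive power of $V_d$. The next lemma is a version over $k$ of a theorem of Roques~\cite{Roques}.

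\begin{lemma}\label{la:sol}
Some $\Omega$-basis of $\Hom_\cF(W,\Omega)$ is a $k$-basis of $\Sol(W)$. If $W\subset W'$ are Mahler modules, then the restriction $\Sol(W')\to\Sol(W)$ is surjective.
\end{lemma}

\begin{proof}
The map $\varphi(m)=V_d\circ m\circ V_d^{-1}$ is a $V_d$-semilinear bijection of $\Hom_\cF(W,\Omega)\cong\Omega^n$. Let $w_0(m)$ be the least valuation of a coordinate of $m$. Then $w_0(\varphi m)-d\,w_0(m)$ is bounded for $m\ne0$. As in Tate's construction of canonical heights, the limit
\[
 w(m):=\lim_{i\to\infty}d^{-i}w_0(\varphi^im)
\]
exists and differs from $w_0(m)$ by a bounded amount. It is an ultrametric norm, written additively, and $w(\varphi m)=d\,w(m)$.

Choose an orthonormal basis $m_1,\dots,m_n$ for $w$. The map $\varphi$ induces a $k$-linear automorphism of $\{w\ge0\}/\{w>0\}\cong k^n$. This automorphism has finite order $h$, because $k=\overline{\FF}_\ell$. Thus $\delta_r:=w(\varphi^hm_r-m_r)>0$, and
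\[
 w\bigl(\varphi^{h(i+1)}m_r-\varphi^{hi}m_r\bigr)=d^{hi}\delta_r\longrightarrow\infty .
\]
The limits $\lim_i\varphi^{hi}m_r$ are fixed by $\varphi^h$. They form a basis, since they are congruent to the $m_r$. An $\Omega$-linear combination of them is fixed by a power of $\varphi$ exactly when its coefficients are fixed by a power of $V_d$, that is, when they lie in $k$. This proves the first claim.

The kernel of the restriction is $\Sol(W'/W)$, so the second claim follows by counting dimensions.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

We begin by reducing Mahler equations over $\cF$ to equations with constant coefficients.

\begin{proposition}\label{prop:const}
Let $M$ be the reduction of $\cH_{a,b}$, and let $d\ge2$. If a nontrivial $\cF$-linear combination of the series $V_d^iM$ lies in $\cF$, then so does a nontrivial $k$-linear combination.
\end{proposition}

\begin{proof}
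We work in the $\cF$-vector space $\cP/\cF$, on which rescalings and sieves act by Lemma~\ref{la:fields}. By assumption, the classes of the $V_d^iM$ span a Mahler module $W$. Put
\[
 \cV:=\{m(M):m\in\Sol(W)\}\subset\Omega .
\]
This space has finite dimension over $k$. We claim that $\cV\subset k$.

Suppose not. For each nonconstant $\nu\in\cV$, consider its least nonzero exponent, and let $Z$ be the set of these numbers. The set $Z$ is finite, because a finite-dimensional $k$-subspace of $\Omega$ has only finitely many valuations. Its elements are rational. Indeed, let $\nu=m(M)$ have constant term $c$, where $m$ commutes with $V_d^h$. All the series $V_d^{hi}(\nu-c)$ lie in the finite-dimensional $\cF$-space $m(W)+\cF$, so they satisfy a linear relation over $\cF$. Two of its terms have the same valuation, and this forces $\ord_q(\nu-c)\in\QQ$.

Choose a prime $p$ that is congruent to $-1$ modulo the product of $4ad\ell$ and all numerators and denominators of elements of $Z$. Then $Z\subset\ZZ_{(p)}^\times$, and by quadratic reciprocity
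\begin{equation}\label{eq:nonres}
 \leg{-n}{p}=-1\quad\text{for all positive }n\in Z .
\end{equation}
Grade $\cP$, $\cF$, and $\cP/\cF$ by the cosets $X\in\QQ/p\ZZ_{(p)}$. Every element has only finitely many homogeneous components. Let $W'$ be the $\cF$-span of the components of all elements of $W$. It is spanned by the components of a basis of $W$. Since $V_dS_X=S_{dX}V_d$, it is a Mahler module, and it is stable under all $S_X$. By~\eqref{eq:rel} we have $S_{p,0}M=pV_{p^2}M$ in $\cP/\cF$, and therefore $V_{p^2}W\subset W'$.

Let $n_0=\min Z$, and choose $m_0\in\Sol(W)$ such that $\nu_0=m_0(M)$ has least nonzero exponent $n_0$. By Lemma~\ref{la:sol}, the element $V_{p^2}\circ m_0\circ V_{p^2}^{-1}$ of $\Sol(V_{p^2}W)$ extends to some $m\in\Sol(W')$. Consider its part of degree zero,
\[
 m':=\sum_XS_X\circ m\circ S_X .
\]
This map commutes with multiplication by homogeneous elements of $\cF$, so it is $\cF$-linear. It also commutes with every power of $V_d$ that commutes with $m$. Hence
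\[
 \nu:=m'(M)=\sum_{c\bmod p}S_{c+p\ZZ_{(p)}}\bigl(m(S_{p,c}M)\bigr)
\]
lies in $\cV$.

We have $m(S_{p,0}M)=pV_{p^2}\nu_0$, so the exponent $p^2n_0$ occurs in $\nu$. Thus $\nu$ is nonconstant, and its least nonzero exponent $n\in Z$ satisfies $n_0\le n\le p^2n_0$. This implies $n_0>0$, and so $n>0$. On the other hand, $S_{p,c}M$ vanishes in $\cP/\cF$ whenever $\leg{-c}{p}=-1$, by~\eqref{eq:rel}. In view of~\eqref{eq:nonres}, the exponent $n$ cannot occur in $\nu$. This contradiction proves the claim.

The space $\Sol(W)$ is stable under conjugation by $V_d$. The claim therefore gives $m(V_d^iM)\in k$ for all $m\in\Sol(W)$ and all $i$. As $\Sol(W)$ is finite-dimensional, some nontrivial $k$-linear combination of the $V_d^iM$ is annihilated by all of $\Sol(W)$. It is zero in $W$ by Lemma~\ref{la:sol}.
\end{proof}

The next two lemmas prepare the proof that $\cH_{a,-1}$ does not reduce to an element of $\cF$. By a \emph{place} we mean a nontrivial valuation $v$ of $\cF_1$ that is trivial on $k$. It is a \emph{pole} of $F$ if $v(F)<0$. We call $v$ \emph{cuspidal} if $v(j)<0$. Otherwise $j$ has a residue $j_v\in k$, and we call $v$ \emph{ordinary} or \emph{supersingular} according to the elliptic curve with invariant $j_v$.

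Let $p\ne\ell$ be prime and $\zeta^{p^r}=1$. The substitutions $q\mapsto\zeta q^{1/p^r}$ and $q\mapsto q^{p^r}$ extend to automorphisms $\gamma$ of $\cF_1$, each a twist followed by a rescaling. They satisfy $\Phi_{p^r}(j,\gamma j)=0$, where $\Phi_n$ is the modular polynomial. Hence $v\circ\gamma$ has the same type as $v$. If $v$ is not cuspidal, the curves with invariants $j_v$ and $j_{v\circ\gamma}$ are related by a cyclic isogeny of degree $p^r$.

\begin{lemma}\label{la:poles}
Let $F\in\cF_1\cap k((q))$, and let $A$ be a positive multiple of $\ell$. Suppose that, for every prime $p\equiv-1\pmod A$, the series $V_{p^2}F$ is a $k$-linear combination of $U_{p^2}F$ and the $S_{p,c}F$. Then all poles of $F$ are supersingular.
\end{lemma}

\begin{proof}
Applying $V_{p^2}^{-1}$ to the assumed relation, we obtain
\begin{equation}\label{eq:orbit}
 F=\sum_\gamma c_\gamma\,\gamma F,\qquad c_\gamma\in k .
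\end{equation}
Here $\gamma$ runs over $q\mapsto\zeta q^{1/p^2}$ with $\zeta^p=1$ and $q\mapsto\zeta q^{1/p^4}$ with $\zeta^{p^2}=1$.

\emph{Ordinary poles.} Since $F$ is algebraic over $k(j)$, its ordinary poles give only finitely many invariants $j_v$. If two of the corresponding curves are isogenous, the homomorphisms between them form a lattice of rank $2$. The degree is a positive definite quadratic form on it, say of discriminant $-D$. Choose $p\equiv-1$ modulo $A$ and modulo all these numbers $4D$. The forms are then anisotropic modulo $p$. So an isogeny between two of these curves whose degree is divisible by $p$ is itself divisible by $p$, and is not cyclic. But if $v$ is an ordinary pole, then~\eqref{eq:orbit} shows that some $v\circ\gamma$ is one as well. This gives a cyclic isogeny of degree $p^2$ or $p^4$, a contradiction.

\emph{Cuspidal poles.} The ratio $v(F)/v(j)$ takes finitely many values on cuspidal places. Suppose that its maximum $\mu$ is positive, and is attained at $v$. Fix any $p$ for which~\eqref{eq:orbit} holds. If $v(x)<0$, Tate uniformization shows that $\Phi_p(X,x)$ has exactly one root of valuation $p\,v(x)$, and that its other roots have valuation $v(x)/p$. After composing $v$, if necessary, with a twist that fixes $q$ and moves $q^{1/p}$, we may therefore assume that
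\[
 v\bigl(j(q^{1/p})\bigr)=v(j)/p .
\]
For each $\gamma$ in~\eqref{eq:orbit}, taking successive $p$-th roots of $q$ gives a chain $j_0=j$, $j_1=j(q^{1/p})$, \dots, $j_r=\gamma j$ of distinct series with $\Phi_p(j_{i+1},j_i)=0$. By induction $v(j_{i+1})=v(j_i)/p$, since the unique root of $\Phi_p(X,j_i)$ of valuation $p\,v(j_i)$ is $j_{i-1}$. Consequently
\[
 v(\gamma F)\ge\mu\,v(\gamma j)>\mu\,v(j)=v(F)
\]
for all $\gamma$. This contradicts~\eqref{eq:orbit}.
\end{proof}

For a prime $p\equiv1\pmod\ell$, put $T_p:=U_p+V_p$ on $k((q))$. If also $p\equiv1\pmod N$, this is the reduction of the Hecke operator for $\Gamma_1(N)$ in every integral weight.

\begin{lemma}\label{la:finite}
Suppose that $G\in\cF_0\cap k((q))$ has only supersingular poles. Then there is a multiple $N$ of $\ell$ such that the series $T_pG$, for primes $p\equiv1\pmod N$, span a finite-dimensional space over $k$.
\end{lemma}

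\begin{proof}
Choose $N$ divisible by $4\ell$ with $G\in L_N$, and let $p\equiv1\pmod N$. Then $T_pG=\sum_\gamma\gamma G$, where $\gamma$ runs over $q\mapsto q^p$ and $q\mapsto\zeta q^{1/p}$ with $\zeta^p=1$.

We first check that $T_pG\in L_N$. If $f$ has weight $\kappa$ for $\Gamma_1(N)$, this group permutes the $p+1$ forms $p^\kappa f(p\tau)$ and $f((\tau+x)/p)$, in a way that does not depend on $f$ or $\kappa$. Symmetric expressions in the translates of several such forms are therefore sums of modular forms for $\Gamma_1(N)$. Write $G=A/B$, where $A$ and $B$ are $k$-linear combinations of reductions of such forms. It follows that $\prod_\gamma(\gamma B+X\gamma A)$ lies in $L_N[X]$. The ratio of its linear and constant coefficients is $T_pG$.

Next we bound the poles. We have $v(\Delta)<0$ at supersingular places. Indeed, for $\ell>3$ the function $\Delta^{1-\ell}=E_{\ell-1}^{12}/\Delta^{\ell-1}$ is a polynomial in $j$ that vanishes at the supersingular invariants, and for $\ell=3$ the same holds for $\Delta^{-1}=j$. Hence there is $C\in\ZZ_{\ge1}$ with $v(G)\ge Cv(\Delta)$ at all supersingular places. The quotients $\gamma\Delta/\Delta$ are reductions of units in the integral closure of $\ZZ[1/p][j]$; see~\cite[Chapter~12]{Lang}. So $v(\gamma\Delta)=v(\Delta)$ at all non-cuspidal places.

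We conclude that $v(T_pG)\ge Cv(\Delta)$ at supersingular places, and $v(T_pG)\ge0$ at all others. Thus all $T_pG$ lie in a single Riemann--Roch space of the function field $L_N$.
\end{proof}

\begin{proposition}\label{prop:notin}
If $4\ell\mid a$, then the reduction $M$ of $\cH_{a,-1}$ does not lie in $\cF$.
\end{proposition}

\begin{proof}
Suppose that $M\in\cF$. We first show that $M\in\cF_1$. By Lemma~\ref{la:fields}(iii), every $F\in\cF$ is a rational function over $\cF_1$ in a transcendental variable $q^{1/m}$. Let $\deg F$ be its degree as a rational function, divided by $m$. This quantity is subadditive and invariant under twists, and $V_r$ multiplies it by $r$. For a prime $p\equiv-1\pmod{4a\ell}$, the series $S_{p,0}M$ is a linear combination of $p$ twists of $M$. Hence~\eqref{eq:rel} gives $p^2\deg M\le p\deg M$. So $\deg M=0$, and $M\in\cF_1$.

Next we show that $M\in\theta\cF_0$. This is clear if $\theta\in\cF_0$. Otherwise $\cF_1=\cF_0\oplus\theta\cF_0$, and sieves and rescalings respect this decomposition. The component $M'\in\cF_0$ of $M$ then has exponents in $-1+a\ZZ$. By~\eqref{eq:rel}, for all primes $p\equiv-1\pmod{4a\ell}$,
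\[
 S_{p,c}M'=0\quad\text{if }\leg{-c}{p}=-1,\qquad\qquad S_{p,0}M'=pV_{p^2}M'.
\]
Suppose that $M'\ne0$ has least exponent $n$. The second equation excludes $n<0$. The first, with $p\equiv-1\pmod{4a\ell n}$, excludes $n>0$. Since $n\ne0$, we conclude that $M'=0$.

It follows that $G:=M\cdot V_{a^2}\theta$ lies in $\cF_0$. Lemma~\ref{la:poles} applies to $M$ by~\eqref{eq:hecke}. It applies to $V_{a^2}\theta$ because $V_{p^2}$ and $S_{p,0}$ agree on this series for $p\nmid a$. So $G$ has only supersingular poles, and Lemma~\ref{la:finite} applies to $G$. Moreover, $G+\Lambda$ is the reduction of a quasi-modular form of weight $2$, by Lemma~\ref{la:proj}. Such forms of a given level make up a finite-dimensional space that is stable under Hecke operators. Hence, for some multiple $N$ of $2a$, the reductions of $T_p\Lambda$ with $p\equiv1\pmod N$ span a finite-dimensional space.

Let $p\equiv1$ and $p'\equiv-1\pmod N$ be primes. The coefficient of $q^{p'}$ in $T_p\Lambda$ is $\lambda(pp')$. The factorizations $1\cdot pp'$ and $p\cdot p'$ correspond to $t=(1+pp')/2$ and $t=(p+p')/2$, and both of these are divisible by $a$. Therefore
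\[
 \lambda(pp')=1+\min\{p,p'\}\equiv
 \begin{cases}2\pmod\ell,&\text{if }p<p',\\ 0\pmod\ell,&\text{if }p>p'.\end{cases}
\]
Choose such primes with $p_1<p_1'<p_2<p_2'<\cdots$. The matrix $\bigl(\lambda(p_ip_r')\bigr)_{i,r}$ is triangular modulo $\ell$, with diagonal entries $2\ne0$. So the $T_{p_i}\Lambda$ are linearly independent modulo $\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i) Let $M$ be the reduction of $\cH_{a,b}$, and suppose that the series in the statement are linearly dependent over $\cF$. By Proposition~\ref{prop:const},
\begin{equation}\label{eq:final}
 c_0M+c_1V_dM+\dots+c_tV_d^tM\in\cF
\end{equation}
with $c_i\in k$ not all zero. After applying a power of $V_d^{-1}$, we may assume that $c_0\ne0$.

Since $\ell\nmid\gcd(a,b)$, there is a positive integer $\beta$ prime to $\ell$ with $\beta^2\equiv-b\pmod a$. Take the least one. We claim that for a suitable multiple $A$ of $8a\ell\beta$, the progression $X=-\beta^2+A\beta^2\ZZ$ contains no number $-d^is^2$ with $1\le i\le t$ and $s^2\equiv-b\pmod a$. Otherwise, for some fixed $i$, the integer $\beta^2$ would be congruent to such a $d^is^2$ modulo every positive integer. Then $\beta^2/d^i$ would be an integer that is congruent to $-b$ modulo $a$ and is a square modulo every positive integer. It would be the square of a positive integer that is prime to $\ell$ and smaller than $\beta$, which is impossible.

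For $1\le i\le t$, the function $S_XV_d^iS_{a,b}E_{3/2}$ is therefore holomorphic, and $S_XV_d^iM\in\cF$. Applying $S_X$ to~\eqref{eq:final} gives $S_XM\in\cF$. If $n\equiv-1\pmod A$, then every prime factor of $\beta$ is prime to $n$ and splits in $\QQ(\sqrt{-n})$. So $H(\beta^2n)=\beta H(n)$ by~\eqref{eq:cnf}. Thus $S_XM$ is the reduction of $\beta V_{\beta^2}\cH_{A,-1}$. As $\ell\nmid\beta$, this contradicts Proposition~\ref{prop:notin}.

For the transcendence, take $d=\ell$. The coefficients of $M$ lie in $\FF_\ell$, so $V_\ell^iM=M^{\ell^i}$. These powers are linearly independent over $\cF$, and hence $\cF(M)$ has infinite degree over $\cF$.

(ii) By~\eqref{eq:shadow} and the definition of $e$, the function $F=S_{a,b}\bigl(E_{3/2}-\ell^eV_{\ell^{2e}}E_{3/2}\bigr)$ is a holomorphic modular form. We have
\[
 \cH_{a,b}-F=\ell^eV_{\ell^{2e}}\cH_{a',b'},\qquad\text{where}\quad
 a'\ZZ+b'=\{n\in\ZZ:\ell^{2e}n\equiv b\ (\mathrm{mod}\ a)\}.
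\]
This progression contains a number $-s^2$ with $\ell\nmid s$, so (i) applies to it. Since $V_{\ell^{2e}}$ is an automorphism of $\cF$ and commutes with $V_d$, the proof is complete.
\end{proof}

\appendix
\section{Congruences modulo powers of $2$}

We use genus theory and R\'edei's theorem~\cite{Redei} in the following form. Let $K$ be an imaginary quadratic field of discriminant $-D$, and let $P$ be its set of ramified primes. The R\'edei matrix $\bigl((p',-D)_p\bigr)_{p,p'\in P}$ over $\FF_2$ has rows indexed by $p$ and columns indexed by $p'$. The class group of $K$ has $2$-rank $|P|-1$, and its $4$-rank is $|P|-1$ minus the rank of this matrix.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $b=b_1b_2$, where all prime factors of $b_1$ divide $a$ and $\gcd(a,b_2)=1$. Call an imaginary quadratic field \emph{admissible} if it has the same completions as $\QQ(\sqrt{-b})$ at all $p\mid a$. These are the fields $\QQ(\sqrt{-b_1m})$, where $m>0$ is square-free and prime to $a$, and $m/b_2\in\ZZ_p^{\times2}$ for all $p\mid a$. The value $m=1$, if it is allowed, gives the discriminant $-D_0$.

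Let $n>0$ lie in $a\ZZ+b$. Since the progression is pure, $\QQ(\sqrt{-n})$ is admissible and $\epsilon_p(n)=\epsilon_p(b)$ for $p\mid a$. Conversely, given an admissible field, choose a prime $s\nmid am$ with $ms^2\equiv b_2\pmod a$. Then $n=b_1ms^2$ lies in $a\ZZ+b$, and $\prod_{p\nmid a}\epsilon_p(n)\in\{s,s+2\}$ is odd. By~\eqref{eq:cnf}, it remains to prove that the least value of $\ord_2(h_K)$ over admissible fields with $m>1$ is $2|T|-\rho$.

Let $K$ be such a field, and fix a prime $r\mid m$. The rows of the R\'edei matrix sum to zero by the product formula. The columns indexed by the primes dividing the square-free part of $D$ sum to zero, because $(D,-D)_p=1$. So we can delete the row and the column of $r$ without changing the rank. Call the remaining matrix $R_K$, and let $n_K=|P|-1$ be its size. Then
\begin{equation}\label{eq:redei}
 \ord_2(h_K)\ge2n_K-\rk R_K,\qquad\text{with equality if $R_K$ is invertible.}
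\end{equation}
The matrix $R_K$ arises from the matrix in Theorem~\ref{thm:B} by adding $n_K-|T|$ rows and as many columns. Hence $\rk R_K\le\rho+2(n_K-|T|)$, and $\ord_2(h_K)\ge2|T|-\rho$.

To attain this bound, start with a prime $m=r\equiv b_2\pmod a$. Then $2n_K-\rk R_K=2|T|-\rho$. As long as $R_K$ is singular, we modify $K$ as follows. Put $P_0=P\setminus\{r\}$ and $A=a\prod_{p\in P_0}p$. For $p\in P_0$, let $p^*$ be the corresponding prime discriminant factor of $-D$. For primes $r'\nmid A$, the rules
\[
 r'\mapsto\Bigl(\leg{p^*}{r'}\Bigr)_{p\in P_0}\qquad\text{and}\qquad
 r'\mapsto\Bigl(\leg{p}{r'}\Bigr)_{p\in P_0}
\]
define two surjective homomorphisms $(\ZZ/A\ZZ)^\times\to\FF_2^{P_0}$. No group is the union of two proper subgroups. So we can choose $r'$ such that the first vector is outside the column space of $R_K$, and the second is outside its row space.

Choose a further prime $r''$ with $r'r''\equiv r\pmod A$, and replace the factor $r$ of $m$ by $r'r''$. The new field $K'$ is admissible, and it has the same completions as $K$ at the primes in $P_0$. If we delete $r''$ from its R\'edei matrix, then $R_{K'}$ is $R_K$ bordered by the two vectors above. The size has grown by $1$ and the rank by $2$. Thus $2n_K-\rk R_K$ is unchanged, while the corank has dropped by $1$. After $|T|-\rho$ steps the matrix is invertible, and~\eqref{eq:redei} gives $\ord_2(h_K)=2|T|-\rho$.
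\end{proof}

For example, take $96\ZZ+68$. Here $T=\{2\}$ and $\rho=0$, and there is no $D_0$. So $H(96n+68)\equiv0\pmod4$ for all $n$, and $4$ cannot be replaced by $8$.

\end{document}
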